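\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\title{Singular measures of circle homeomorphisms with break points: the exact arithmetic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a circle homeomorphism with irrational rotation number $\rho$ and finitely many break points, between which $Df$ is absolutely continuous. We attach an explicit series to $\rho$, the jump ratios and the positions of the break points. If the series diverges, the invariant measure $\mu_f$ is singular. If it converges, some homeomorphism with the same data has an absolutely continuous invariant measure. For two break points $a,c$ the series converges exactly when the product of the jump ratios is $1$ and $\sum_n\|q_n\mu_f([a,c])\|<\infty$, where $q_n$ are the denominators of the convergents of $\rho$. Thus two break points on different orbits force singularity if and only if $\rho$ is of bounded type. For piecewise $C^{2+\varepsilon}$ maps we show that they force it for almost every $\rho$, and for every Liouville $\rho$ we give a piecewise $C^\infty$ counterexample.
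\end{abstract}

\section{Introduction}

An orientation preserving homeomorphism $f$ of $S^1=\R/\Z$ with irrational rotation number $\rho$ has exactly one invariant probability measure $\mu_f$. If $\log Df$ has bounded variation, Denjoy's theorem gives a homeomorphism $h$ with
\[
f\circ h=h\circ R,\qquad Rx=x+\rho ,
\]
and $\mu_f$ is the image under $h$ of Lebesgue measure $l$. For sufficiently smooth diffeomorphisms with Diophantine rotation number, $\mu_f$ is equivalent to $l$ \cite{He,Yo,KO,SK}. Break points tend to make $\mu_f$ singular, and this paper determines when they must do so.

We denote by $\PP$ the class of orientation preserving circle homeomorphisms with irrational rotation number and finitely many break points $c_1,\dots,c_m$, $m\ge1$, such that $Df$ is positive and absolutely continuous on each closed arc between consecutive break points. The \textbf{jump ratio} at $c_i$ is $\sigma_f(c_i)=Df_-(c_i)/Df_+(c_i)\neq1$. The first result on such maps concerns the piecewise linear (PL) case.

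\begin{theo}[Herman \cite{He}]\label{H}
If $f\in\PP$ is PL with two break points, then $\mu_f$ is singular if and only if these points lie on different orbits.
\end{theo}

Dzhalilov and Khanin \cite{DK} proved singularity for piecewise $C^{2+\varepsilon}$ maps with one break point. Our starting point is the following theorem.

\begin{theo}[Dzhalilov--Liousse--Mayer \cite{DLM}]\label{DLM}
If $f\in\PP$ has two break points $a,c$ and $\sigma_f(a)\sigma_f(c)\ne1$, then $\mu_f$ is singular.
\end{theo}

Dzhalilov, Mayer and Safarov \cite{DMS} and Adouani and Marzougui \cite{AM} extended it to any number of break points with nontrivial product of jump ratios. When the product is trivial, the following is known.

\begin{theo}[\cite{DL}, \cite{DMDA}]\label{DL}
Let $f\in\PP$ have two break points $a,c$ on different orbits, with $\sigma_f(a)\sigma_f(c)=1$. If $f$ is piecewise $C^2$ and $\rho$ is of bounded type, then $\mu_f$ is singular. For piecewise $C^{2+\varepsilon}$ maps the same holds for every irrational $\rho$ and Lebesgue almost every value of $\mu_f([a,c])$.
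\end{theo}

In the other direction, Teplinsky \cite{Te} found PL maps with four break points on different orbits and absolutely continuous invariant measure, for certain rotation numbers of unbounded type.

To state our results, put
\[
s_i=-\log\sigma_f(c_i),\qquad \beta_i=h^{-1}(c_i),\qquad \nu=\sum_{i=1}^m s_i\delta_{\beta_i}.
\]
Up to a common translation, $\beta_i=\mu_f([c_1,c_i])$. We call an irrational $\rho$, together with distinct points $\beta_i$ and nonzero reals $s_i$, the \textbf{break data}. We write $\|t\|$ for the distance from $t$ to $\Z$.

\begin{defi}{\rm
A \textbf{cancellation} of length $N$ and width $y$ is a choice of integers $|k_i|\le N$ and reals $|y_i|\le y$ such that
\[
\sum_{i=1}^m s_i\,\delta_{\beta_i+k_i\rho+y_i}=0 .
\]
Let $d(N)$ be the least width of a cancellation of length $N$, with $d(N)=\infty$ if there is none. Put
\[
\Delta(N)=\min_{1\le k\le N}\|k\rho\|,\qquad w(N)=\min\{d(N),\Delta(N)\},\qquad \Sigma=\sum_{N\ge1}w(N).
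\]}
\end{defi}

So $d(N)$ measures how closely the jumps can be made to cancel by moving each of them at most $N$ steps along its orbit. Our main result is the following.

\begin{theo}\label{main}
Fix arbitrary break data.
\begin{itemize}
\item[(a)] If $\Sigma=\infty$, then $\mu_f$ is singular for every $f\in\PP$ with these data.
\item[(b)] If $\Sigma<\infty$, then there is $f\in\PP$ with these data such that $\mu_f$ is equivalent to $l$.
\end{itemize}
\end{theo}

\begin{rem}{\rm
If the product of the jump ratios is not $1$, then $d\equiv\infty$ and $\Sigma=\sum\Delta(N)=\infty$. Hence (a) contains Theorem \ref{DLM} and its extension to finitely many break points. By (b), no weaker condition on the break data implies singularity in $\PP$. When $\Sigma<\infty$, the type of $\mu_f$ can depend on the map itself, as Theorem \ref{H} shows.}
\end{rem}

Let $p_n/q_n$ be the convergents of $\rho$ and put
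\[
H(\rho)=\Big\{\gamma\in S^1:\ \sum_n\|q_n\gamma\|<\infty\Big\}.
\]
For two break points Theorem \ref{main} takes the following form. Lemma \ref{l45} gives the analogue for three.

\begin{theo}\label{two}
Let $f\in\PP$ have two break points $a,c$. If $\sigma_f(a)\sigma_f(c)\ne1$ or $\mu_f([a,c])\notin H(\rho)$, then $\mu_f$ is singular. Conversely, for every $\gamma\in H(\rho)\setminus\{0\}$ and every positive $\sigma\ne1$ there is $f\in\PP$ with rotation number $\rho$, jump ratios $\sigma,\sigma^{-1}$ and $\mu_f([a,c])=\gamma$, such that $\mu_f$ is equivalent to $l$.

In particular, all maps in $\PP$ with rotation number $\rho$ and exactly two break points, lying on different orbits, have singular measure if and only if $\rho$ is of bounded type.
\end{theo}

The group $H(\rho)$ is a null set, by the Riemann--Lebesgue lemma, so this contains both parts of Theorem \ref{DL}. For smoother maps the answer changes. Recall that $\rho$ is Diophantine with exponent $\delta\ge0$ if $\inf_{q\ge1}q^{1+\delta}\|q\rho\|>0$, and Liouville if there is no such $\delta$.

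\begin{theo}\label{smooth}
\begin{itemize}
\item[(a)] Let $f\in\PP$ have two break points, lying on different orbits, and be $C^{2+\varepsilon}$ on both closed arcs between them, $0<\varepsilon\le1$. If $\rho$ is Diophantine with exponent $\delta<\varepsilon$, then $\mu_f$ is singular.
\item[(b)] For every Liouville $\rho$ and every positive $\sigma\neq1$ there is $f\in\PP$ with rotation number $\rho$ and two break points, lying on different orbits and with jump ratios $\sigma,\sigma^{-1}$, such that $f$ is $C^\infty$ on both closed arcs and $\mu_f$ is equivalent to $l$.
\end{itemize}
\end{theo}

Part (a) covers almost every $\rho$, with no exceptional positions of the break points. We do not settle the piecewise $C^{2+\varepsilon}$ or $C^\infty$ problem for the remaining Diophantine numbers.

With four break points even bounded type does not force singularity.

\begin{prop}\label{four}
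For every irrational $\rho$ there is a PL map $f\in\PP$ with rotation number $\rho$ and four break points, lying on four different orbits, such that $\mu_f$ is equivalent to $l$.
\end{prop}

This extends Teplinsky's example to all rotation numbers. It contradicts the assertion of \cite[Theorem B]{AM}, as restated in \cite{AM2}, that for bounded type $\mu_f$ is singular as soon as the product of the jump ratios along some orbit is nontrivial. For at most three break points that assertion does follow from Theorem \ref{main} and Lemmas \ref{l22} and \ref{l45}.

Several ideas below come from earlier work. Series of the shape $\Sigma$ occur in the shrinking target theorem of Fuchs and Kim \cite{FK}, and Lemma \ref{l42} is a variant of its divergence half. The group $H(\rho)$ and the use of sums of sawtooth functions as transfer functions are found in Guenais and Parreau \cite{GP}. They also show, under conditions stronger than $\gamma\in H(\rho)$, that $1_{[0,\gamma)}$ is measurably cohomologous to a smooth function, which is a linear precursor of our examples. Step cocycles of the form used in Proposition \ref{four} are studied in \cite{Me,CM}. The proof of Theorem \ref{smooth}(a) adapts distortion and bootstrap arguments for diffeomorphisms \cite{Yo,KT}, and that of (b) uses successive conjugations as in \cite{AK}.

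\section{Preliminaries and Notations}

Put $\theta_n=q_n\rho-p_n=(-1)^n\Delta_n$, with $\Delta_n>0$. We use the following standard facts for $n\ge1$:
\begin{equation}\label{cf}
\begin{gathered}
\frac1{2q_{n+1}}<\Delta_n<\frac1{q_{n+1}},\qquad \Delta(N)=\Delta_n\ \text{ for } q_n\le N<q_{n+1},\\
q_{n+2}\ge2q_n,\qquad q_n\theta_{n-1}-q_{n-1}\theta_n=\pm1 .
\end{gathered}
\end{equation}
In particular $N\Delta(N)<1$, and $q_n$ consecutive points of an $R$-orbit are at mutual distance at least $\Delta_{n-1}>1/(2q_n)$. Any $q_n+q_{n-1}$ consecutive points cut the circle into arcs of lengths $\Delta_{n-1}$ and $\Delta_n$. The letter $C$ denotes positive constants which depend only on the break data, or in Section 6 on $f$.

Every $f\in\PP$ is ergodic with respect to $l$ and satisfies the Denjoy inequality $C^{-1}\le Df^{q_n}\le C$ \cite[Chapters VI, VII]{He}. Since $\log Df$ has bounded variation, we also have
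\begin{equation}\label{dist}
\sup_{h(J)}Df^j\le C\inf_{h(J)}Df^j\qquad\text{for arcs $J$ with } l(J)\le\Delta_{n-1}\text{ and } 0\le j\le2q_n .
\end{equation}

We shall study the equation
\begin{equation}\label{coh}
u(x+\rho)-u(x)=\phi(x)\ \text{ a.e.},\qquad\text{where } D\phi=\nu+g\,dx,\quad g\in L^1 .
\end{equation}
Here $u$ is measurable and finite a.e., and $D\phi$ is the distributional derivative.

\begin{lemm}\label{l21}
If $f\in\PP$ and $\mu_f$ is not singular, then $\mu_f$ is equivalent to $l$, and \eqref{coh} holds with $u=\log Dh$ and $\phi=\log Df\circ h$. Conversely, if \eqref{coh} holds with $e^u\in L^1$, then there is $f\in\PP$ with the given break data and $\mu_f$ equivalent to $l$. This $f$ is PL if $g=0$.
\end{lemm}

\begin{proof}
The absolutely continuous part of $\mu_f$ is invariant, so if it is nonzero it equals $\mu_f$. Its density is positive a.e.\ by ergodicity. Then $h$ and $h^{-1}$ are absolutely continuous, $\phi$ is absolutely continuous apart from the jumps $s_i$ at $\beta_i$, and differentiating $f\circ h=h\circ R$ gives \eqref{coh}.

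Conversely, put $h(x)=\int_0^xe^u\big/\int_0^1e^u$. Since $Dh>0$ a.e., both $h$ and $h^{-1}$ are absolutely continuous. So is $f=hRh^{-1}$, and $\log Df=\phi\circ h^{-1}$ a.e.
\end{proof}

\begin{lemm}\label{l22}
Let $\gamma\in S^1$ and $\xi_n=\|q_{n-1}\gamma\|+\|q_n\gamma\|$. Then
\[
\gamma=k_n\rho+y_n \pmod 1,\qquad k_n\in\Z,\quad |k_n|\le\xi_nq_n,\quad |y_n|\le\xi_n\Delta_{n-1}.
\]
If $\gamma\in H(\rho)\setminus\Z\rho$, then $|y_n|\ge\Delta_n/2$ for infinitely many $n$, and $\rho$ is not of bounded type.
\end{lemm}

\begin{proof}
Let $x_r\equiv q_r\gamma\pmod1$ with $|x_r|=\|q_r\gamma\|$, and solve $q_ry+\theta_rk=x_r$ for $r=n-1,n$. By \eqref{cf},
\[
k=\pm(q_{n-1}x_n-q_nx_{n-1})\in\Z,\qquad y=\pm(\theta_nx_{n-1}-\theta_{n-1}x_n).
\]
The coprime integers $q_{n-1}$ and $q_n$ both annihilate $\gamma-k\rho-y$ modulo $1$. This proves the first claim.

Let $\xi_n\to0$. If $|y_n|<\Delta_n/2$ for all large $n$, then $\|(k_{n+1}-k_n)\rho\|<\Delta_n$ and $|k_{n+1}-k_n|<q_{n+1}$. Hence $k_n$ is eventually constant and $\gamma\in\Z\rho$. Otherwise $\Delta_n/\Delta_{n-1}\le2\xi_n$ infinitely often, so $\rho$ is not of bounded type.
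\end{proof}

Call $n_1<n_2<\cdots$ \textbf{sparse} if $\Delta_{n_{t+1}}\le4^{-t}\Delta(3q_{n_t})$ for all $t\ge1$. This implies $q_{n_{t+1}}>3q_{n_t}$, and it holds whenever the sequence grows fast enough.

\begin{lemm}\label{l23}
If $(n_t)$ is sparse and infinitely many of the numbers $\epsilon_t\in\{0,\pm1\}$ are nonzero, then $\sum_t\epsilon_t\theta_{n_t}\notin\Z\rho$ in $S^1$.
\end{lemm}

\begin{proof}
Suppose the sum is $k\rho$, and put $K_t=\sum_{r\le t}\epsilon_rq_{n_r}$. For large $t$ with $\epsilon_t\ne0$ we have $0<|K_t-k|\le3q_{n_t}$. But $\|(K_t-k)\rho\|\le2\Delta_{n_{t+1}}<\Delta(3q_{n_t})$, a contradiction.
\end{proof}

\section{Sawtooth tools}

Let $\omega(x)=\frac12-\{x\}$ and $\nabla v=v-v\circ R^{-1}$. For $a\in S^1$ and $k\geq0$ define the \textbf{combs}
\[
[a;k](x)=\sum_{0\le j<k}\omega(x-a-j\rho),\qquad [a;-k]=-[a-k\rho;k].
\]
For all integers $k,k'$,
\begin{gather}
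[a;k+k']=[a;k]+[a+k\rho;k'],\label{add}\\
[a+k\rho;k']-[a;k']=[a+k'\rho;k]-[a;k],\label{swap}\\
\nabla[a;k]=\omega(\cdot-a)-\omega(\cdot-a-k\rho).\label{nabla}
\end{gather}
We write $v\equiv v'$ if $v-v'$ is constant a.e. For $0\le y<1$ we have $\omega(\cdot-a)-\omega(\cdot-a-y)=1_{[a,a+y)}-y$. Hence, for $|y|<1$,
\begin{equation}\label{rect}
[a;k]-[a+y;k]\equiv\operatorname{sgn}(ky)\sum_j1_{I+j\rho},
\end{equation}
where $I$ is the arc from $a$ to $a+y$ and $j$ runs over $0\le j<k$, or over $k\le j<0$. We call the right side a \textbf{rectangle} of height $|k|$ and width $|y|$. It is bounded by $1$ if $|k|\le q_n$ and $|y|<\Delta_{n-1}$. Put
\[
T_i(N,y)=\{\beta_i+j\rho+t:\ |j|\le N,\ |t|\le y\},\qquad T(N,y)=\bigcup_iT_i(N,y).
\]
To a cancellation $(k_i,y_i)$ we associate the function $U=\sum_is_i[\beta_i;k_i]$.

\begin{lemm}\label{l31}
Let $U,U'$ be associated with two cancellations $(k_i,y_i)$, $(k_i',y_i')$ of length $N$ and width $y<1/(3m)$. Then
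\[
U'-U\equiv\sum_is_i[\beta_i+k_i\rho;e_i]+\sum_is_iQ_i ,
\]
where the integers $e_i$ satisfy $|e_i|\le6mN$ and $\|e_i\rho\|\le6my$, and the $Q_i$ are rectangles of height at most $4mN$ and width at most $3my$ which vanish outside $T(11mN,3my)$.
\end{lemm}

\begin{proof}
Form a bipartite graph. Its vertices are the distinct points among $P_i=\beta_i+k_i\rho+y_i$ on one side and among $P_i'=\beta_i+k_i'\rho+y_i'$ on the other, and its $i$-th edge joins $P_i$ to $P_i'$. At each vertex the weights $s_i$ of the incident edges sum to zero. Choose a root in each component. Following a path of at most $m$ edges from the root $O$, write each vertex as
\[
P=O+\kappa(P)\rho+\tau(P),\qquad \kappa(P)\in\Z,\quad|\kappa(P)|\le2mN,\quad|\tau(P)|\le2my.
\]
Put $t_i=\kappa(P_i')-\kappa(P_i)$ and $e_i=k_i'-k_i-t_i$. Comparing the two expressions for $P_i'-P_i$ gives $e_i\rho=\tau(P_i')-\tau(P_i)-y_i'+y_i$ modulo $1$. This yields the bounds on $e_i$. By \eqref{add},
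\[
[\beta_i;k_i']-[\beta_i;k_i]=[\beta_i+k_i\rho;e_i]+[\beta_i+(k_i+e_i)\rho;t_i].
\]
Let $O_i$ be the root of the component of the $i$-th edge. The base point of the last comb equals $O_i+\kappa(P_i)\rho+\tau(P_i')-y_i'$. By \eqref{rect}, that comb therefore differs by a constant and a rectangle $Q_i$ as described from
\[
[O_i+\kappa(P_i)\rho;t_i]=[O_i;\kappa(P_i')]-[O_i;\kappa(P_i)].
\]
Multiplied by $s_i$ and summed over $i$, these last terms cancel at every vertex.
\end{proof}

We write $O_n(A,D)$ for a function which, after subtraction of a constant, is bounded by $A$ in absolute value and vanishes outside $T(q_n,D\Delta_n)$.

\begin{lemm}\label{l32}
Let $k,b,D$ be integers with $|k|\le q_n$, $|b|\Delta_n<\Delta_{n-1}$ and $0<D\Delta_n<\Delta_{n-1}$, and let $4$ divide $D$. Then
\begin{itemize}
\item[(a)] $[\beta_i+k\rho;bq_n]=[\beta_i;bq_n]+O_n(1,|b|)$;
\item[(b)] $[\beta_i+k\rho;bq_n]=b[\beta_i;q_n]+O_n(2|b|,|b|)$;
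\item[(c)] $(-1)^{n+1}\big([\beta_i;Dq_n]+[\beta_i;-Dq_n]\big)\equiv\Lambda_i$, where $\Lambda_i\ge0$ vanishes outside $T_i(q_n,2D\Delta_n)$ and $\Lambda_i\ge D/4$ on $T_i(q_n,D\Delta_n/4)$.
\end{itemize}
\end{lemm}

\begin{proof}
By \eqref{swap}, the difference in (a) is $[\beta_i+b\theta_n;k]-[\beta_i;k]$, and \eqref{rect} applies.

For (b) we may assume $b\ne0$. The comb $[\beta_i;bq_n]$ is $\operatorname{sgn}b$ times a sum of $|b|$ combs $[\beta_i+r\theta_n;q_n]$ with $|r|\le|b|$. Each of these is $[\beta_i;q_n]+O_n(1,|b|)$ by \eqref{rect}. Now use (a).

In (c), the sum of the two combs is $[\beta_i;Dq_n]-[\beta_i-D\theta_n;Dq_n]$. So we may take $\Lambda_i=\sum_{0\le j<Dq_n}1_{I+j\rho}$, with $I$ the arc from $\beta_i$ to $\beta_i-D\theta_n$. Writing $j=j'+rq_n$ with $0\le j'<q_n$ gives the claim on the support. If $x=\beta_i+j_0\rho+t$ with $|j_0|\le q_n$ and $|t|\le D\Delta_n/4$, then every $j=j_0+rq_n$ with $D/4<r<3D/4$ contributes to $\Lambda_i(x)$. There are $D/2-1\ge D/4$ such $r$.
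\end{proof}

Finally, for a set $F$ let $|F|_n$ be the supremum of $q_n\,l(F\cap I)$ over arcs $I$ of length $1/q_n$. Then $l(F)\le|F|_n\le1$. Splitting an orbit segment into runs of $q_n$ consecutive points, we get from \eqref{cf}
\begin{equation}\label{dens}
|T(N,y)|_n\le C(N+q_n)y .
\end{equation}
A comb $[a;k]$ has slope $-k$, and unit jumps at $|k|$ consecutive points of an orbit. Therefore
\begin{equation}\label{osc}
\operatorname{osc}_I\,[a;k]\le4\qquad\text{if $|k|\le q_n$ and $I$ is an arc of length $1/q_n$.}
\end{equation}

\section{The proofs of Theorem \ref{main} and Theorem \ref{two}}

The two theorems rest on five lemmas, which we state here and prove in Section 5. The first two serve for the case $\Sigma=\infty$.

\begin{lemm}\label{l41}
Suppose that \eqref{coh} holds and that $w(N)>0$ for all $N$. Then there are $c_*>0$ and sets $E_N$, defined for large $N$, such that
\begin{itemize}
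\item[(a)] $E_N$ is a union of arcs $I_N+j\rho$, where $j$ runs over at most $N$ consecutive integers, $l(I_N)\le w(N)$ and $l(E_N)\ge c_*Nw(N)$;
\item[(b)] almost every point lies in only finitely many $E_N$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{l42}
If $\Sigma=\infty$, no sequence of sets has both properties (a) and (b).
\end{lemm}

Now let $\Sigma<\infty$, so that $\sum_is_i=0$. For each $N$ fix a cancellation $(k_i(N),y_i(N))$ of length $N$ and width $d(N)$, and let $U_N$ be its associated function. For large $n$ put
\[
N_n=\lfloor q_n/(12m)\rfloor,\qquad M_n=\min\{N\ge N_n:\ 6m\,d(N)<\Delta_n\}.
\]
Put $B_n=0$ if $M_n=N_n$, and $B_n=\lceil M_n/q_n+d(N_n)/\Delta_n\rceil$ otherwise. Let $\eta_n=B_nq_n\Delta_n$.

\begin{lemm}\label{l43}
Let $\Sigma<\infty$. Then $M_n\le N_{n+1}$ for large $n$, and the series $\sum q_nd(N_n)$ and $\sum\eta_n$ converge. Moreover, for large $n$,
\[
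U_{N_{n+1}}-U_{N_n}=Y_n+\sum_is_i[\beta_i+k_i(N_n)\rho;\,b_{i,n}q_n]+O_n(CB_n,CB_n),
\]
where the $b_{i,n}$ are integers with $|b_{i,n}|\le6mB_n$, and $Y_n$ is bounded by $C$ and vanishes outside a set $F_n'$ with $\sum|F_n'|_n<\infty$.
\end{lemm}

The combs of length $b_{i,n}q_n$ prevent $U_{N_n}$ from converging. We offset them by combs which are $L$ times longer and have weight $1/L$. By \eqref{add} these join into a single comb over many consecutive $n$, so the cost $1/L$ in variation is paid only once. This leads to the next lemma.

\begin{lemm}\label{l44}
Let $\Sigma<\infty$. There are functions $G^j$, $j\ge1$, each a finite linear combination of combs whose coefficients have absolute sum at most $C2^{-j}$, and an a.e.\ finite function $u$ with $e^u\in L^1$, such that
\[
\nabla u=\sum_is_i\,\omega(\cdot-\beta_i)-\sum_j\nabla G^j\quad\text{a.e.}
\]
\end{lemm}

\begin{lemm}\label{l45}
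Suppose that the $s_i$ cannot be split into two nonempty groups which both have sum zero. This is always so if $m\le3$. Then $\Sigma<\infty$ if and only if $\sum_is_i=0$ and $\beta_i-\beta_1\in H(\rho)$ for all $i$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The function $w$ is nonincreasing, so $\Sigma=\infty$ implies $w>0$. If $\mu_f$ were not singular, Lemmas \ref{l21} and \ref{l41} would give sets contradicting Lemma \ref{l42}.

(b) Take $u$ and $G^j$ from Lemma \ref{l44}. The function $G^j$ is piecewise affine with finitely many jumps, each of size at most $C2^{-j}$. So there is a smooth probability density $\chi_j$, with small support, such that $\|G^j-G^j*\chi_j\|_\infty\le C2^{-j}$. Put $\tilde u=u+\sum_j(G^j-G^j*\chi_j)$. Then $e^{\tilde u}\in L^1$ and
\[
\nabla\tilde u=\sum_is_i\,\omega(\cdot-\beta_i)-\sum_j(\nabla G^j)*\chi_j=:\phi .
\]
By \eqref{nabla}, the smooth function $(\nabla G^j)*\chi_j$ has supremum norm and variation at most $C2^{-j}$. The last series is therefore absolutely continuous. Thus $\tilde u\circ R^{-1}$ and $\phi$ satisfy \eqref{coh}, and Lemma \ref{l21} gives $f$.
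\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The first two assertions follow from Theorem \ref{main} and Lemma \ref{l45}. The break points lie on one orbit exactly when $\mu_f([a,c])\in\Z\rho$, and for bounded type $H(\rho)\subset\Z\rho$ by Lemma \ref{l22}.

If $\rho$ is not of bounded type, choose a sparse sequence with $\sum_tq_{n_t}\Delta_{n_t}<\infty$ and put $\gamma=\sum_t\theta_{n_t}$. Since $q_r\theta_n\equiv q_n\theta_r\pmod 1$,
\[
\sum_r\|q_r\theta_n\|\le\sum_r\min(q_r\Delta_n,q_n\Delta_r)\le Cq_n\Delta_n .
\]
So $\gamma\in H(\rho)$, and $\gamma\notin\Z\rho$ by Lemma \ref{l23}.
\end{proof}

\section{The proofs of Lemmas \ref{l41}--\ref{l45}}

\begin{proof}[Proof of Lemma \ref{l41}]
Let $s_*$ be the least nonzero value of $|\sum_{i\in S}s_i|$ over $S\subset\{1,\dots,m\}$. Fix $0<r_0<1/2$ such that $\int_A|g|\le s_*/4$ whenever $l(A)\le36r_0^2$. Given $N$, write $w=w(N)$ and consider the metric
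\[
D_N(x,x')=\min\big\{\max(|k|/N,\,|y|/w):\ x'-x=k\rho+y,\ k\in\Z,\ y\in\R\big\}
\]
on $S^1$. Since $w\le\Delta(N)$, there is at most one such representation with $|k|<N/2$ and $|y|<w/2$.

Among the numbers $r=10^{-t}r_0$, $1\le t\le m^2$, choose one for which no distance $D_N(\beta_i,\beta_j)$ lies in $(r,10r]$. Then $D_N\le r$ is an equivalence relation on the points $\beta_j$. If the $s_j$ had sum zero on every class, moving each class to one of its points would give $d(N)\le rw<d(N)$. So on some class $S$ we have $|\sum_Ss_j|\ge s_*$. Fix $\beta_i\in S$ and put
\[
E_N=\{\beta_i-k\rho-y:\ rN<k\le2rN,\ rw<y<2rw\}.
\]
As $r\ge10^{-m^2}r_0$, property (a) holds for large $N$.

Let $x\in E_N$, $3rN<j<6rN$ and $3rw<t<6rw$. The arcs $(x,x+t]+k\rho$, $0\le k<j$, are disjoint, and their union $A$ has measure at most $36r^2N\Delta(N)\le36r_0^2$. The set $A$ contains all points at $D_N$-distance at most $r$ from $\beta_i$, and only points at distance at most $5r$. So the points $\beta_{i'}$ in $A$ are exactly those of $S$. We may assume that \eqref{coh} holds along the whole orbit of $x$. Summing it, we get for almost every such $t$
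\begin{equation}\label{box}
\big|[u(x+j\rho+t)-u(x+j\rho)]-[u(x+t)-u(x)]\big|=\Big|\nu(A)+\int_Ag\Big|\ge\tfrac34s_* .
\end{equation}

Call $z$ \emph{$t_0$-good} if
\[
l\{t\in(0,t_1):\ |u(z+t)-u(z)|>s_*/4\}\le t_1/10\qquad\text{for all }0<t_1\le t_0.
\]
A measurable function is approximately continuous a.e., so almost every point is $t_0$-good for some $t_0$. Fix $t_0$ such that the $t_0$-good points form a set $G$ of positive measure. By Birkhoff's theorem, for almost every $x$ and all large $N$ there is $j\in(3rN,6rN)$ with $x+j\rho\in G$. For almost every $x$ and all large $N$, the left side of \eqref{box} is then at most $s_*/2$ for all $t\in(0,6rw)$ outside a set of relative measure $1/5$. If $x\in E_N$, this contradicts \eqref{box}, which holds on a set of relative measure $1/2$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l42}]
Assume (a). Let $N$ and $M$ run over large powers of $2$, and put $e_N=Nw(N)$. Since $w$ is nonincreasing, $\sum e_N=\infty$.

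Let $N<M$ and $q_n\le M<q_{n+1}$. The arcs of $E_M$ which meet a given arc of $E_N$ have their left endpoints in an arc of length $2w(N)$. If $N\ge q_n$, then $w(N)\le\Delta_n=\Delta(M)$, so there are at most $3$ of them and
\[
l(E_N\cap E_M)\le3(N/M)\,e_M .
\]
If $N<q_n$, split the left endpoints into at most $2M/q_n$ runs of at most $q_n$ consecutive orbit points. Each run contributes at most $4q_nw(N)+1$ arcs, so
\[
l(E_N\cap E_M)\le8e_Ne_M+2(N/q_n)\,e_M .
\]
Summing over $N<M$ gives $\sum_{N<M}l(E_N\cap E_M)\le8e_M\sum_{N<M}e_N+7e_M$. The Kochen--Stone inequality \cite{KS} now yields
\[
l(\limsup E_N)\ge\limsup_{K\to\infty}\frac{\big(\sum_{N\le K}l(E_N)\big)^2}{\sum_{N,M\le K}l(E_N\cap E_M)}\ge\frac{c_*^2}8 .
\]
So (b) fails.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l43}]
Throughout, $n$ is large. We have
\begin{equation}\label{cond}
Nw(N)\le2\sum_{N/2<k\le N}w(k),
\end{equation}
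and the intervals $(N_n/2,N_{n+1}]$ have bounded overlap. Hence $\sum q_nw(N_n)<\infty$. Since $\Delta(N_n)>1/(2q_n)$, it follows that $w(N_n)=d(N_n)$. Thus $\sum q_nd(N_n)<\infty$. In particular $d(N_{n+1})=o(\Delta_n)$, so $M_n\le N_{n+1}$.

If $M_n>N_n$, then $w(N)\ge\Delta_n/(6m)$ for $N_n\le N<M_n$. Therefore
\[
q_n\Delta_n\le6m\,q_nd(N_n),\qquad M_n\Delta_n\le q_n\Delta_n+6m\sum_{N_n\le N<N_{n+1}}w(N).
\]
As $\eta_n\le M_n\Delta_n+q_nd(N_n)+q_n\Delta_n$ for these $n$, we get $\sum\eta_n<\infty$.

\emph{From $M_n$ to $N_{n+1}$.} Apply Lemma \ref{l31} to two of the chosen cancellations with lengths in $[M_n,N_{n+1}]$. We get $|e_i|<q_{n+1}$ and $\|e_i\rho\|<\Delta_n$, so $e_i=0$. The rectangles have height less than $q_{n+1}$ and width less than $\Delta_n$, so they are bounded by $1$. A single application shows that $U_{N_{n+1}}-U_{M_n}$ has essential oscillation at most $2\sum|s_i|$.

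Next apply the lemma to the pairs $N$, $\min(2N,N_{n+1})$, for all $N=2^tM_n<N_{n+1}$ with $t\ge0$, and add up. This shows that $U_{N_{n+1}}-U_{M_n}\equiv Y_n$, where $Y_n$ vanishes outside
\[
F_n'=\bigcup_{N=2^tM_n<N_{n+1}}T(22mN,\,3m\,d(N)).
\]
For these $N$ we have $d(N)=w(N)$ and $q_n\le CN$. So \eqref{dens} and \eqref{cond} give $|F_n'|_n\le C\sum_{N_n/2<k\le N_{n+1}}w(k)$, which is summable in $n$. In particular $l(F_n')<1$, and the bound on the oscillation gives $|Y_n|\le2\sum|s_i|$.

\emph{From $N_n$ to $M_n$.} If $M_n=N_n$, take $b_{i,n}=0$. Otherwise apply Lemma \ref{l31} with length $M_n\le B_nq_n$ and width $d(N_n)\le B_n\Delta_n$. Let $p$ be the integer nearest to $e_i\rho$. The integer $e_ip_n-pq_n=q_n(e_i\rho-p)-e_i\theta_n$ has absolute value at most $6m\eta_n<1$, so it is zero. Hence $e_i=b_{i,n}q_n$ with $|b_{i,n}|\le6mB_n$.

The rectangles have height at most $4mB_nq_n$ and width less than $\Delta_{n-1}$, so they are bounded by $4mB_n$. They vanish outside $T(11mB_nq_n,3mB_n\Delta_n)\subset T(q_n,14mB_n\Delta_n)$. This completes the proof.
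\end{proof}

\begin{proof}[Proof of Lemma \ref{l44}]
Let $A\ge6m$ be a multiple of $4$, to be fixed below in terms of the break data only. Choose large indices $n_1<n_2<\cdots$ with $\sum_{n\ge n_j}\eta_n\le4^{-j}/(4A)$. Call $[n_j,n_{j+1})$ the $j$-th block. For $n$ in this block put $L_n=2^j$ and $D_n=AL_nB_n$. Then
\begin{equation}\label{small}
\sum_{n\ge n_1}D_nq_n\Delta_n\le\tfrac14,\quad\text{and hence}\quad D_n\Delta_n<\Delta_{n-1},\qquad\sum_{n_1\le r<n}D_rq_r\le q_n .
\end{equation}
Given $j$ and $n\ge n_1$, form the following sums over the indices $r<n$ of the $j$-th block:
\[
K_i=2^j\sum_rb_{i,r}q_r,\qquad K_+=\sum_{r\text{ even}}D_rq_r,\qquad K_-=\sum_{r\text{ odd}}D_rq_r .
\]
Since $2^j|b_{i,r}|\le D_r$, all of them are at most $q_n$ in absolute value. Define
\[
G_n^j=2^{-j}\sum_i\Big(s_i[\beta_i;K_i]-[\beta_i;K_+]-[\beta_i;-K_+]+[\beta_i;K_-]+[\beta_i;-K_-]\Big).
\]
This vanishes for $n\le n_j$, and for $n\ge n_{j+1}$ it is a function $G^j$ independent of $n$. Put
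\[
u_n=U_{N_n}-\sum_jG_n^j+\text{const}_n ,
\]
with constants chosen below.

Let $n$ lie in the $j$-th block, write $L=L_n$, and suppose $B_n>0$. By \eqref{add} and Lemma \ref{l32}(a),(c) with $D=D_n$,
\[
G_{n+1}^j-G_n^j=\frac1L\sum_is_i[\beta_i+K_i\rho;Lb_{i,n}q_n]+\frac1L\sum_i\Lambda_i+O_n(2m,D_n).
\]
By Lemma \ref{l32}(b), the two functions
\[
[\beta_i+k_i(N_n)\rho;b_{i,n}q_n]\qquad\text{and}\qquad L^{-1}[\beta_i+K_i\rho;Lb_{i,n}q_n]
\]
are both of the form $b_{i,n}[\beta_i;q_n]+O_n(12mB_n,6mLB_n)$. Together with Lemma \ref{l43} this gives
\[
u_{n+1}-u_n\equiv Y_n+Z_n-\frac1L\sum_i\Lambda_i+Z_n' .
\]
Here $|Z_n'|\le2m$ and $Z_n'$ vanishes outside $T(q_n,D_n\Delta_n)$. Also $|Z_n|\le C_1B_n$ and $Z_n$ vanishes outside $T(q_n,C_1LB_n\Delta_n)$, where $C_1$ depends only on $m$ and the $s_i$.

Now fix $A\ge4C_1$. By Lemma \ref{l32}(c), $L^{-1}\Lambda_i\ge C_1B_n$ on $T_i(q_n,C_1LB_n\Delta_n)$. Hence $Z_n-L^{-1}\sum_i\Lambda_i\le0$ everywhere. If $B_n=0$, then simply $u_{n+1}-u_n\equiv Y_n$. In both cases we can choose the constants successively so that
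\[
u_{n+1}-u_n\le C,\qquad u_{n+1}=u_n\ \text{ outside }F_n=F_n'\cup T(q_n,2D_n\Delta_n).
\]
By \eqref{dens} and \eqref{small}, $\sum|F_n|_n<\infty$. So for almost every $x$ the sequence $u_n(x)$ is eventually constant. Call its limit $u(x)$.

Up to a constant, $u_n$ is a combination of combs $[a;k]$ with $|k|\le q_n$, whose coefficients have absolute sum at most $C$. By \eqref{osc}, its oscillation on arcs of length $1/q_n$ is at most $C$. Cutting the circle into $q_n$ such arcs, we obtain
\[
\int e^{u_{n+1}}\le\int e^{u_n}+C\int_{F_n}e^{u_n}\le(1+C|F_n|_n)\int e^{u_n}.
\]
The integrals are therefore bounded, and $e^u\in L^1$ by Fatou's lemma.

Finally, \eqref{nabla} and the definition of a cancellation give
\[
\Big\|\nabla U_N-\sum_is_i\,\omega(\cdot-\beta_i)\Big\|_{L^1}\le C\,d(N).
\]
Also $|\nabla G_n^j|\le C2^{-j}$. Letting $n\to\infty$ in $\nabla u_n$ gives the required equation.
\end{proof}

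\begin{proof}[Proof of Lemma \ref{l45}]
Let $\sum s_i=0$ and $\beta_i-\beta_1\in H(\rho)$ for all $i$. Let $\xi$ be the largest of the numbers $\xi_{n+1}$ attached to the differences $\beta_i-\beta_1$ in Lemma \ref{l22}. That lemma gives $d(N)\le\xi\Delta_n$ for $N\ge\xi q_{n+1}$. Hence
\[
\sum_{q_n\le N<q_{n+1}}w(N)\le2\xi q_{n+1}\Delta_n\le2\xi,
\]
which is summable in $n$.

Conversely, let $\Sigma<\infty$. By hypothesis, a cancellation moves all $\beta_i$ to a single point. So $\gamma=\beta_i-\beta_1$ can be written as $k(N)\rho+y(N)$, with $|k(N)|\le2N$ and $|y(N)|\le2d(N)$. The integer $e=k(N_{n+1})-k(M_n)$ satisfies $|e|<q_{n+1}$ and $\|e\rho\|<\Delta_n$, so $e=0$. Therefore
\[
|k(N_{n+1})|\le|k(N_n)|+2B_nq_n\le|k(N_n)|+4\eta_nq_{n+1}.
\]
Since $q_n$ grows geometrically and $\sum\eta_n<\infty$, this gives $\sum|k(N_n)|/q_n<\infty$. It follows that $\|q_n\gamma\|\le|k(N_n)|\Delta_n+2q_nd(N_n)$ is summable.
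\end{proof}

\section{The proofs of Theorem \ref{smooth} and Proposition \ref{four}}

\begin{proof}[Proof of Theorem \ref{smooth}(a)]
Suppose that $\mu_f$ is not singular. Let $a=h(0)$ and $c=h(\gamma)$ be the break points. By Theorem \ref{two}, their jump ratios are $\sigma$ and $\sigma^{-1}$, and $\gamma\in H(\rho)\setminus\Z\rho$. Lemma \ref{l22} gives $\gamma=k_n\rho+y_n$ with $k_n=o(q_n)$ and $0\neq y_n=o(\Delta_{n-1})$. For an arc $J$ write $\langle J\rangle=l(h(J))$, and put
\[
\lambda_n=\max\{\langle J\rangle:\ l(J)=\Delta_n\},\qquad\tau_n=\Delta_n/\Delta_{n-1}.
\]

\emph{Step 1: points of differentiability.} By Lemma \ref{l21} and Egorov's theorem there is a set $G$ with $l(G)>0.99$ on which $C^{-1}\le Dh\le C$ and, uniformly as $r\to0$,
\begin{equation}\label{G}
h(t')-h(t)=Dh(x)\big(t'-t+o(r)\big)\qquad\text{for }x\in G,\ |t-x|,|t'-x|\le5r.
\end{equation}
If $l(J)=\Delta_n$, the arcs $J+j\rho$, $0\le j<q_{n+1}$, cover more than half of the circle, so one of them meets $G$. By \eqref{dist} and \eqref{G}, for every $\eta>0$ and all $n\ge n(\eta)$,
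\begin{equation}\label{A}
C^{-1}\frac{l(J')}{l(J)}\le\frac{\langle J'\rangle}{\langle J\rangle}\le C\,\frac{l(J')}{l(J)}
\qquad\text{if }J'\subset J,\ \ l(J)=\Delta_n,\ \ l(J')\ge\eta\Delta_n .
\end{equation}
Here $C$ does not depend on $\eta$.

\emph{Step 2: the map $F=f^{q_n}$ near a pair of break points.} The break points of $F$ are $h(-j\rho)$ and $h(\gamma-j\rho)$, $0\le j<q_n$. For $q_n/4\le j\le3q_n/4$ and large $n$, both $P=-j\rho$ and $P'=P+y_n=\gamma-(j+k_n)\rho$ give break points. The arcs $[P,P+\Delta_{n-1})$ for these $j$ are disjoint and have total length above $1/5$. So we may choose $j$ such that this arc contains a point $x\in G$.

Let $J_0$ be the short arc between $P$ and $P'$. Let $J_-,J_+$ be the two adjacent arcs of length $\Delta_{n-1}/2$, and put $J=J_-\cup J_0\cup J_+$. By \eqref{cf}, $F$ has no break point in $h(J)$ other than $h(P)$ and $h(P')$. Put $v=F-\mathrm{id}$, with the lift for which $v(h(t))=h(t+\theta_n)-h(t)$. We claim that
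\begin{equation}\label{v}
\begin{gathered}
DF=1+o(\tau_n)+O(\lambda_{n-1}^\varepsilon),\\
v=Dh(x)\theta_n+o(\Delta_n)+O(\lambda_{n-1}^\varepsilon\Delta_{n-1})
\end{gathered}
\qquad\text{on }h(J_\pm).
\end{equation}

On an arc without break points, Taylor's formula at the midpoint gives
\[
\frac{f(z')-f(z)}{z'-z}=\sqrt{Df(z)Df(z')}\;e^{O(|z'-z|^{1+\varepsilon})}.
\]
The first $q_n$ iterates of $h(J_\pm)$ are disjoint and have length at most $\lambda_{n-1}$. So with $\zeta=(DF)^{-1/2}$ we get, for $z,z'\in h(J_\pm)$,
\[
F(z')-F(z)=\frac{z'-z}{\zeta(z)\zeta(z')}\big(1+O(\lambda_{n-1}^\varepsilon)\big).
\]
Let $h(J_\pm)=[z_0,z_1]$. Add the increments of $F$ over $[z_0,z]$ and $[z,z_1]$, and use the Denjoy inequality. This gives
\[
\zeta(z)=\frac{(z-z_0)\zeta(z_1)+(z_1-z)\zeta(z_0)}{z_1-z_0}+O(\lambda_{n-1}^\varepsilon).
\]
Thus $\zeta$ is affine up to $O(\lambda_{n-1}^\varepsilon)$.

Cut $J_\pm$ into seven equal arcs $[t_1,t_2]$. By \eqref{G} their images have length comparable to $\Delta_{n-1}$, and
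\[
\int_{t_1}^{t_2}v(h(t))\,dt=\int_0^{\theta_n}\big(h(t_2+t)-h(t_1+t)\big)dt=Dh(x)\theta_n(t_2-t_1)(1+o(1)).
\]
So each image contains a point where $v=Dh(x)\theta_n+o(\Delta_n)$. Apply the mean value theorem between these points in the first and third images, and in the fifth and seventh. We find two points, separated by the fourth image, at which $DF=1+o(\tau_n)$. As $\zeta$ is almost affine, the first estimate in \eqref{v} follows. The second follows by integration.

The arcs $J_0+i\rho$, $0\le i<q_n$, are disjoint and have total length $o(1)$. Since $g\in L^1$ in \eqref{coh}, $\log DF$ oscillates by $o(1)$ inside $h(J_0)$. It jumps by $\pm\log\sigma$ at $h(P)$, so $DF=\sigma^{\pm1}+o(1)$ on $h(J_0)$. Hence $v$ is monotone there, and \eqref{v} gives
\begin{equation}\label{gap}
\langle J_0\rangle\le C|v(h(P'))-v(h(P))|=o(\Delta_n)+O(\lambda_{n-1}^\varepsilon\Delta_{n-1}).
\end{equation}
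It also gives $|v|\le C\Delta_{n-1}(\tau_n+\lambda_{n-1}^\varepsilon)$ on all of $h(J)$.

Every $R$-orbit enters $J$ within $2q_n$ steps. Given $t$, take an arc of length $\Delta_{n-1}$ containing the arc from $t$ to $t+\theta_n$, and rotate both until $t$ lies in $J$. By \eqref{dist}, \eqref{G} and the last bound on $v$,
\begin{equation}\label{B}
\lambda_n\le C\lambda_{n-1}(\tau_n+\lambda_{n-1}^\varepsilon).
\end{equation}

\emph{Step 3: $\lambda_{n-1}^\varepsilon=o(\tau_n)$.} Put $t_n=-\log\Delta_n$ and $x_n=-\log\lambda_n$. Both increase to infinity, and $t_{n+1}\le(1+\delta)t_n+C$ by the Diophantine condition. Fix $\kappa<1$ and $\delta'$ with $\delta<\delta'<\kappa\varepsilon$.

Given $\Theta>0$, let $n'$ be the least index with $t_{n'}\ge t_n+\Theta$. Use \eqref{A} from $n$ to $n'-1$, and \eqref{B} for the last step. For large $n$ this gives
\[
x_{n'}-x_n\ge\min(t_{n'}-t_n,\ \varepsilon x_n)-C_2,
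\]
with $C_2>0$ independent of $\Theta$. Take $\Theta=C_2/(1-\kappa)$. For large $n$ we have $\varepsilon x_n\ge\Theta$ and $t_{n'}-t_n\le\delta't_n$. Hence
\[
\frac{x_{n'}-x_n}{t_{n'}-t_n}\ge\min\Big(\kappa,\ K\frac{x_n}{t_n}\Big),\qquad K=\frac{\kappa\varepsilon}{\delta'}>1 .
\]
In particular $x_{n'}/t_{n'}\ge\min(\kappa,x_n/t_n)$. So the lower limit $r$ of $x_n/t_n$ along a sequence $n,n',n'',\dots$ is positive. By the Stolz--Ces\`aro theorem $r\ge\min(\kappa,Kr)$, whence $r\ge\kappa$. Intermediate indices add less than $\Theta$ to $t_n$ and do not decrease $x_n$, so $\liminf x_n/t_n\ge\kappa$ over all $n$. Therefore $\lambda_{n-1}^\varepsilon\le\Delta_{n-1}^{\delta'}=o(\tau_n)$ for large $n$.

\emph{Step 4: the contradiction.} Now \eqref{gap} gives $\langle J_0\rangle=o(\Delta_n)$, and \eqref{v} gives $|v|\ge C^{-1}\Delta_n$ at both endpoints of $h(J_0)$. By Lemma \ref{l22} there are arbitrarily large $n$ with $l(J_0)\ge\Delta_n/2$. For such $n$ and one endpoint $P''$ of $J_0$, at least half of the arc from $P''$ to $P''+\theta_n$ lies in $J_0$. By \eqref{A}, $\langle J_0\rangle\ge C^{-1}|v(h(P''))|\ge C^{-1}\Delta_n$. This is a contradiction.
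\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(b)]
After reflecting the circle if necessary, we may assume that $\log\Delta_n/\log q_n\to-\infty$ along a sequence of indices with $\theta_n>0$. Fix a homeomorphism $\psi_0$ of $\R$ which is the identity outside $(0,1)$, is a $C^\infty$ diffeomorphism of $[0,\infty)$, and equals $\sigma t$ for small $t\ge0$.

We construct inductively maps $f=hRh^{-1}$ and points $\gamma=K\rho$, $K\geq1$, with the following properties.
\begin{itemize}
\item The homeomorphism $h$ is bi-Lipschitz and is affine near $\gamma+\rho$.
\item On each side of $\gamma$ it is locally affine, with right slope $\sigma$ times the left slope.
\item The map $f$ is $C^\infty$ on both closed arcs between $a=h(0)$ and $c=h(\gamma)$.
\end{itemize}
Then $f$ is locally affine on each side of $c$, and $\sigma_f(c)=\sigma$. To start, take $K=1$ and $h=h_0$ smooth except for such a break at $\rho$, and affine near $2\rho$. Then $\sigma_f(a)=\sigma^{-1}$.

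For the inductive step, take $q=q_n$ and $\theta=\theta_n$ far along the chosen sequence. Put $r=q^{-2}$ and $\psi(t)=r\psi_0(t/r)$. Let $\Psi_j$ send $\gamma+j\rho+t$ to $\gamma+j\rho+\psi(t)$ for $0\le t\le r$, and be the identity elsewhere. The maps $\Psi_1,\dots,\Psi_q$ have disjoint supports. Put
\[
\Psi=\Psi_1\circ\dots\circ\Psi_q,\qquad h'=h\circ\Psi,\qquad\gamma'=(K+q)\rho=\gamma+\theta .
\]
For large $q$ we have $q>K$ and $\theta/r$ small. Then $\Psi$ fixes $0$ and $\gamma'$, and $h'$ has the required form near $\gamma'$ and $\gamma'+\rho$.

Since $R^{-1}\Psi_jR=\Psi_{j-1}$, we have $\Psi R\Psi^{-1}=R\Psi_0\Psi_q^{-1}$. Let $\Lambda$ be the right slope of $h$ at $\gamma$. Then $f'=h'Rh'^{-1}$ coincides with $f$, except that for $0\le t\le r+\theta$
\[
f'(c+\Lambda t)=f(c+\Lambda\varphi(t)),\qquad\varphi(t)=\psi\big(\theta+\psi^{-1}(t-\theta)\big).
\]
On $[0,\theta]$ we have $\varphi(t)=\sigma t$. So $f'$ continues the left affine branch of $f$ from $c$ up to $c'=c+\Lambda\theta=h'(\gamma')$. On $[\theta,\infty)$ the function $\varphi$ is smooth and $\|\varphi-\mathrm{id}\|_{C^p}\le C_p\theta r^{-p}$ for every $p$. Thus $f'$ has the required properties. Moreover, $f'-f$ tends to $0$ as $q\to\infty$, uniformly on the circle and in every $C^p$ norm on $[c',a+1]$.

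At the $t$-th step choose $q$ so large that the following hold:
\begin{itemize}
\item $qr\le2^{-t-1}$ and $c'-c\le(a+1-c_0)2^{-t-1}$, where $c_0=h_0(\rho)$;
\item $\|h'-h\|_\infty$, $\|f'-f\|_\infty$ and $\|\log Df'-\log Df\|_{C^t[c',a+1]}$ are at most $2^{-t}$;
\item the chosen indices $n_t$ form a sparse sequence.
\end{itemize}
In the limit we obtain $f\in\PP$, of class $C^\infty$ on both closed arcs and with jump ratios $\sigma^{-1},\sigma$. We also obtain a continuous monotone map $h$ of degree one with $fh=hR$. If $h$ were constant on an arc, it would be constant on all its $R$-iterates, which is impossible. So $h$ is a homeomorphism.

The break points are $h(0)$ and $h(\rho+\sum_t\theta_{n_t})$. They lie on different orbits by Lemma \ref{l23}. Finally, $h=h_0$ outside the supports of the maps $\Psi$, that is, on a set of measure at least $1/2$. So $\mu_f=h_*l$ is not singular, and it is equivalent to $l$ by Lemma \ref{l21}.
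\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
Take a sparse sequence of even indices $n_t$, so that $\theta_{n_t}>0$. Let $k_t$ and $k_t'$ be the sums of $q_{n_r}$ over odd and over even $r\le t$. Then $k_t\rho\to\gamma=\sum_{r\text{ odd}}\theta_{n_r}$ and $k_t'\rho\to\gamma'=\sum_{r\text{ even}}\theta_{n_r}$. By \eqref{swap} we may put
\[
V_t=[0;k_t]-[k_t'\rho;k_t]=[0;k_t']-[k_t\rho;k_t'],\qquad V_1=0.
\]
Use the first expression when $t+1$ is even and the second when it is odd. By \eqref{rect}, $V_{t+1}-V_t\equiv Q_t$, where $Q_t$ is a nonnegative rectangle of height at most $2q_{n_t}$ and width $\Delta_{n_{t+1}}$. Thus $\int Q_t\le4^{-t}$, and $V=\sum_tQ_t$ is nonnegative and integrable. By \eqref{nabla},
\[
\nabla V=\omega-\omega(\cdot-\gamma)-\omega(\cdot-\gamma')+\omega(\cdot-\gamma-\gamma'),
\]
which is a step function. For $s>0$ the function $u=-sV\circ R^{-1}$ satisfies $e^u\le1$ and solves \eqref{coh} with $g=0$.

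Lemma \ref{l21} gives a PL map with $\mu_f$ equivalent to $l$ and with break points $h(0)$, $h(\gamma)$, $h(\gamma')$ and $h(\gamma+\gamma')$. By Lemma \ref{l23}, none of $\gamma$, $\gamma'$, $\gamma\pm\gamma'$ lies in $\Z\rho$. So the four orbits are different.
\end{proof}

\end{document}
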